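# A short proof of the epi–mono factorization theorem for abelian $n$-truncated DG categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki proved that every map in an abelian $n$-truncated DG category factors as a $1$-epimorphism followed by an $n$-monomorphism, uniquely up to homotopy equivalence. We prove this directly from the definitions, using mapping cones and their long exact sequences. Existence takes one application of one exactness axiom. Uniqueness, including the coherence homotopy, takes one null-homotopy. The dual exactness axiom is not needed.

## 1. The theorem

### Notation

Let $\mathcal A$ be a DG category. A *map* is a closed morphism of degree $0$. We identify each object $X$ with the right DG module $\mathcal A(-,X)$. For a map $u\colon M\to N$ of modules, put
$$
\operatorname{Cone}u=M[1]\oplus N,\qquad d(x,y)=(-dx,\;ux+dy),\qquad \operatorname{Fib}u=(\operatorname{Cone}u)[-1].
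$$
Let $\mathcal K$ be the homotopy category of the modules built from objects of $\mathcal A$ by finitely many shifts and cones. Write $[M,N]^i=H^i\operatorname{Hom}(M,N)$. The letter $T$ always ranges over all objects of $\mathcal A$.

We use two outside facts [BK, K]. The first is the DG Yoneda lemma, $\operatorname{Hom}(X,M)=M(X)$. The second is that mapping cones make $\mathcal K$ a triangulated category.

### Definitions

The following notions come from [C1, M].

A *three-term complex* in $\mathcal A$ consists of maps $X\xrightarrow{f}Y\xrightarrow{g}Z$ and a morphism $h\colon X\to Z$ of degree $-1$ with $dh=-gf$. It determines maps
$$
a\colon X\to\operatorname{Fib}g,\quad x\mapsto(fx,hx),
\qquad
b\colon\operatorname{Cone}f\to Z,\quad (x,y)\mapsto gy-hx .
$$
By Yoneda, every map $X\to\operatorname{Fib}g$ arises in this way. We call $f$ its *first component*. The complex is

- *left exact*, or a *homotopy kernel* of $g$, if $[T,a]^i$ is bijective for all $i\le0$;
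- *right exact*, or a *homotopy cokernel* of $f$, if $[b,T]^i$ is bijective for all $i\le0$.

Right exactness is left exactness in $\mathcal A^{\mathrm{op}}$, since $\operatorname{Hom}(\operatorname{Cone}f,T)\cong\operatorname{Fib}\mathcal A(f,T)$.

Fix $1\le n\le\infty$, and consider the following conditions.

**(A1)** $H^0\mathcal A$ is additive, and for $X,Y\in\mathcal A$ we have $[X,Y]^i=0$ unless $-n<i\le0$.

**(A2)** Every map in $\mathcal A$ has a homotopy kernel and a homotopy cokernel.

The range in (A1) is the one for which $n=1$ gives ordinary additive categories; see also [P, Definition 5.2].

A map $u$ is a *$1$-epimorphism* if $[u,T]^i$ is injective for $i=0$ and bijective for $i<0$. It is an *$n$-monomorphism* if $[T,u]^{1-n}$ is injective. (The additional requirement in [M], bijectivity in lower degrees, is automatic under (A1).) Every map is an $\infty$-monomorphism.

**(A3)** Every right exact three-term complex whose first map is an $n$-monomorphism is left exact.

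The DG category $\mathcal A$ is *abelian $n$-truncated* if it satisfies (A1), (A2), (A3) and the dual of (A3) [M, Definition 3.12].

A *$[1,n]$-factorization* $(e,m,\eta)$ of a map $f\colon A\to B$ consists of a $1$-epimorphism $e\colon A\to I$, an $n$-monomorphism $m\colon I\to B$, and a morphism $\eta$ of degree $-1$ with $d\eta=f-me$.

Let $(e',m',\eta')$ be a second one, through $I'$. A *morphism* from $(e',m',\eta')$ to $(e,m,\eta)$ is a quadruple $(t,h_e,h_m,\zeta)$, of degrees $0,-1,-1,-2$, with $t\colon I'\to I$ and
$$
dt=0,\qquad dh_e=e-te',\qquad dh_m=m'-mt,\qquad d\zeta=\eta-\eta'+mh_e-h_me'. \tag{1}
$$
It is a *homotopy equivalence* if $t$ is invertible in $H^0\mathcal A$.

> **Theorem A.** Assume (A1), (A2) and (A3). Then every map in $\mathcal A$ has a $[1,n]$-factorization. Between any two such factorizations of a map there is a homotopy equivalence, and its component $t$ is unique up to homotopy.

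For abelian $n$-truncated DG categories, this is Mochizuki's factorization theorem [M, Theorem 2 of the introduction, proved in §3.3]. For such a category, applying it to $\mathcal A^{\mathrm{op}}$ gives the factorization into an $n$-epimorphism followed by a $1$-monomorphism.

## 2. Earlier proofs, and what is new

The case $n=1$ is classical [F]. Two-dimensional versions are due to Nakaoka [N] and Dupont [D]. For general $n$, I know of three approaches.

- **Mochizuki** [M, §3.3], following [N], factors $f$ through the kernel of its cokernel. He first shows that the first factor is a $2$-epimorphism. He then proves a universal property of the factorization by a long computation with higher homotopies. Finally he uses that property to upgrade the first factor to a $1$-epimorphism.

- **Stefanich** [S] proves that abelian $(n,1)$-categories are the additive exact $(n,1)$-categories. In particular they have images, constructed from Čech nerves. Applying this to $\mathcal A$ also requires comparing limits and colimits through the DG nerve.

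- **Mochizuki, Nakaoka and Ogawa** [MNO, Propositions 1.2.7 and 1.2.8] give the shortest direct argument I know. It works in any *quasi-triangulated* category, which carries compatible pretriangulated and extriangulated structures. They choose an induced map, correct it using $\Sigma\dashv\Omega$, treat negative degrees by the five lemma, and treat degree zero by pulling back a conflation. Their result needs no enhancement, so it is more general in that direction. To apply it to $H^0\mathcal A$, one must first construct both structures and prove their compatibility. Its uniqueness statement is in the homotopy category and does not supply $\zeta$ in (1).

The contribution here is the proof in §§3–5. It differs from these in four ways.

1. It uses no exact, extriangulated or pretriangulated structure on $\mathcal A$ or $H^0\mathcal A$. It also uses no loop functor, $\infty$-category, or octahedral axiom.
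2. Existence is proved in all degrees at once, with no universal property of images and no correction step.
3. The data in (1) are not constructed one at a time. They are the four entries of a single null-homotopy.
4. The dual of (A3) is dropped from the hypotheses.

The existence argument is easiest to see for $n=1$. Let $c\colon B\to C$ be the cokernel of $f$, let $m\colon I\to B$ be the kernel of $c$, and write $f=me$. Let $q\colon I\to Q$ be the cokernel of $e$. Then
$$
I\xrightarrow{(m,q)}B\oplus Q\xrightarrow{(c,0)}C
$$
is right exact and begins with a monomorphism, so it is left exact. But the kernel of $(c,0)$ is $I\oplus Q$. Thus $(1,q)\colon I\to I\oplus Q$ is invertible, and $Q=0$. Section 4 carries this out for every $n$.

Applying the exactness axiom to a monomorphism into a direct sum is a classical device for studying pushouts; see [F] and [M, Proposition 3.13]. Totalizing three-term complexes is also standard [BK, C1].

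## 3. Restating the definitions

In §§3–5 we assume (A1), (A2) and (A3).

The definition of a $1$-epimorphism makes sense for every morphism of $\mathcal K$, still testing only against $T\in\mathcal A$. We use it in that generality. We need three observations.

**(a)** *A map $u$ is a $1$-epimorphism if and only if $[\operatorname{Cone}u,T]^i=0$ for all $i\le0$.* This is the long exact sequence of the cone.

**(b)** *If $u$ and $vu$ are $1$-epimorphisms, then so is $v$.* This follows from $[vu,T]^i=[u,T]^i\circ[v,T]^i$.

**(c)** *The first map of a left exact complex is an $n$-monomorphism.* For $n<\infty$, the map $[T,X]^{1-n}\cong[T,\operatorname{Fib}g]^{1-n}\to[T,Y]^{1-n}$ is injective because $[T,Z]^{-n}=0$.

For a three-term complex, $\operatorname{Cone}a$ and $\operatorname{Fib}b$ are the same module, which we call its *total module*:
$$
E=X[1]\oplus Y\oplus Z[-1],\qquad d(x,y,z)=(-dx,\;fx+dy,\;hx-gy-dz).
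$$

**Lemma 1.** *A three-term complex is left exact if and only if $[T,E]^i=0$ for all $i\le0$. It is right exact if and only if $a\colon X\to\operatorname{Fib}g$ is a $1$-epimorphism.*

*Proof.* The two descriptions of $E$ give long exact sequences
$$
\cdots\to[T,X]^i\to[T,\operatorname{Fib}g]^i\to[T,E]^i\to[T,X]^{i+1}\to\cdots,
$$
$$
\cdots\to[Z,T]^i\to[\operatorname{Cone}f,T]^i\to[E,T]^i\to[Z,T]^{i+1}\to\cdots.
$$
Since $[T,X]^1=0$, the first sequence proves the first claim. Since $[Z,T]^1=0$, the second shows that right exactness is equivalent to $[E,T]^i=0$ for all $i\le0$. Now apply (a) to $E=\operatorname{Cone}a$. ∎

Axiom (A3) therefore says the following.

> **(A3′)** Let $X,Y,Z\in\mathcal A$ and let $g\colon Y\to Z$ be a map. If $a\colon X\to\operatorname{Fib}g$ is a $1$-epimorphism whose first component is an $n$-monomorphism, then $[T,a]^i$ is bijective for all $i\le0$.

This remains true when $Y$ is the direct sum, as a module, of two objects of $\mathcal A$. Indeed, additivity of $H^0\mathcal A$ gives a homotopy equivalence $\varphi\colon Y'\to Y$ with $Y'\in\mathcal A$. It induces an isomorphism $\operatorname{Fib}(g\varphi)\to\operatorname{Fib}g$ in $\mathcal K$ lying over $\varphi$. The hypotheses and the conclusion transfer along these isomorphisms.

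## 4. Existence

Let $f\colon A\to B$ be a map in $\mathcal A$. We make three choices.

- Take a homotopy cokernel $c\colon B\to C$ of $f$, and put $F=\operatorname{Fib}c$. By Lemma 1, it gives a $1$-epimorphism $\alpha\colon A\to F$ with first component $f$.

- Take a homotopy kernel $j\colon I\to F$ of $c$. Its first component $m\colon I\to B$ is an $n$-monomorphism by (c). Since $[A,j]^0$ is bijective, there is a map $e\colon A\to I$ with $je\simeq\alpha$. Hence $me\simeq f$, which provides $\eta$.

- Take a homotopy cokernel $q\colon I\to Q$ of $e$. By Lemma 1, it gives a $1$-epimorphism $\beta\colon A\to\operatorname{Fib}q$ with $p\beta=e$, where $p\colon\operatorname{Fib}q\to I$ is the projection.

It remains to show that $e$ is a $1$-epimorphism.

Since $(jp)\beta\simeq\alpha$, the map $jp$ is a $1$-epimorphism by (b). The maps
$$
jp\colon\operatorname{Fib}q\to F
\qquad\text{and}\qquad
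(j,q)\colon I\to F\oplus Q
$$
have the same cone, namely $I[1]\oplus F\oplus Q$ with $d(x,y,z)=(-dx,\;jx+dy,\;qx+dz)$. By (a), $(j,q)$ is a $1$-epimorphism.

Now $F\oplus Q=\operatorname{Fib}\big((c,0)\colon B\oplus Q\to C\big)$. The first component of $(j,q)$ is $(m,q)$, which is an $n$-monomorphism because $m$ is one. By (A3′),
$$
(j_*,q_*)\colon[T,I]^0\longrightarrow[T,F]^0\oplus[T,Q]^0
$$
is bijective. But $j_*$ is already bijective, so $[T,Q]^0=0$. Taking $T=Q$ gives $Q\cong0$ in $\mathcal K$. Therefore $p$ is invertible in $\mathcal K$, and $e=p\beta$ is a $1$-epimorphism. ∎

## 5. Uniqueness

Let $(e,m,\eta)$ and $(e',m',\eta')$ be $[1,n]$-factorizations of $f\colon A\to B$, through $I$ and $I'$ respectively. We first show that
$$
[\operatorname{Cone}e',\operatorname{Cone}m]^i=0\qquad\text{for all } i\le0. \tag{2}
$$

Take a homotopy cokernel $I\xrightarrow{m}B\to C$. Its total module $E$ lies in a triangle
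$$
E\to\operatorname{Cone}m\to C\to E[1].
$$
Let $i\le0$. By (A3) and Lemma 1, the outer terms of the exact sequence
$$
[A,E]^{i-1}\to[\operatorname{Cone}e',E]^i\to[I',E]^i
$$
vanish, so the middle term does too. Also $[\operatorname{Cone}e',C]^i=0$ by (a). The triangle now gives (2).

Since $d(\eta-\eta')=m'e'-me$, the matrix
$$
\Phi=\begin{pmatrix}e&0\\ \eta-\eta'&m'\end{pmatrix}\colon\;
A[1]\oplus I'\longrightarrow I[1]\oplus B
$$
is a map $\operatorname{Cone}e'\to\operatorname{Cone}m$. By (2), we have $\Phi=d\circ H+H\circ d$ for some $H$ of degree $-1$. By Yoneda, the entries of $H$ are morphisms of $\mathcal A$. Name them as follows and apply the Leibniz rule:
$$
H=\begin{pmatrix}-h_e&t\\ \zeta&h_m\end{pmatrix},
\qquad
d\circ H+H\circ d=
\begin{pmatrix}te'+dh_e&-dt\\ d\zeta-mh_e+h_me'&mt+dh_m\end{pmatrix}.
$$
Equating this matrix with $\Phi$ gives exactly the four equations (1).

Exchanging the two factorizations gives a map $t'\colon I\to I'$ with $t'e\simeq e'$. Thus $tt'e\simeq e$ and $t'te'\simeq e'$. By definition, $1$-epimorphisms in $\mathcal A$ are epimorphisms in $H^0\mathcal A$. Hence $tt'\simeq1$ and $t't\simeq1$. For the same reason, $te'\simeq e$ determines $t$ up to homotopy. This completes the proof of Theorem A. ∎

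**Remark.** The case $i=-1$ of (2) shows more: the whole quadruple $H$ is unique up to a coboundary in $\operatorname{Hom}(\operatorname{Cone}e',\operatorname{Cone}m)$.

## 6. Complement: the pretriangulated structure

Theorem 1 of [M] is also proved there by computations with homotopies. Working in $\mathcal K$ removes those computations as well. Nothing in this section is used above. Transporting triangles along adjoints is a familiar idea, and I claim no novelty for it. For related constructions see [BR], [MNO, §2] and [C2].

A *pretriangulated structure* [BR, Chapter II, Definition 1.1] consists of an adjunction $\Sigma\dashv\Omega$ and classes of left and right triangles. Each class satisfies the one-sided forms of Verdier's four axioms: existence, rotation, completion of morphisms, and the octahedron. There are also two compatibility axioms, recalled in the proof.

> **Theorem B** ([M, Theorem 1]). Let $\mathcal A$ be a non-positive DG category satisfying (A2), with $H^0\mathcal A$ additive. Then $H^0\mathcal A$ is pretriangulated. Here $\Omega X$ is the homotopy kernel of $0\to X$, and $\Sigma X$ is the homotopy cokernel of $X\to0$. The left and right triangles extend homotopy kernels and homotopy cokernels.

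*Proof.* Call a morphism $u$ of $\mathcal K$ a *left equivalence* if $[T,u]^i$ is bijective for all $i\le0$. These are closed under composition and under $[-1]$. Let $\mathcal L\subset\mathcal K$ be the full subcategory of those $M$ that admit a left equivalence $\varepsilon_M\colon rM\to M$ with $rM\in\mathcal A$.

Then $r\colon\mathcal L\to H^0\mathcal A$ is right adjoint to the inclusion and inverts left equivalences. We take it to be the identity on $H^0\mathcal A$. For a map $g$ in $\mathcal A$, the module $\operatorname{Fib}g$ lies in $\mathcal L$, and $r\operatorname{Fib}g$ is the homotopy kernel of $g$. In particular $\Omega X=r(X[-1])$. For $M\in\mathcal L$, the left equivalence $\varepsilon_M[-1]$ shows that $M[-1]\in\mathcal L$ and gives a natural isomorphism $\Omega rM\cong r(M[-1])$.

*Left triangles.* Define these to be the sequences isomorphic to the image under $r$ of a distinguished triangle
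$$
N[-1]\to L\to M\xrightarrow{u}N \tag{3}
$$
with $M,N\in\mathcal A$.

Suppose that in (3) we only have $M,N\in\mathcal L$. Complete $(\varepsilon_M,\varepsilon_N)$ to a morphism from a distinguished triangle ending in $ru$ to (3). Its remaining component $\operatorname{Fib}(ru)\to L$ is a left equivalence by the five lemma. So $L\in\mathcal L$, and $r$ still sends (3) to a left triangle.

Now apply any of Verdier's four axioms in $\mathcal K$ to triangles (3) with $M,N\in\mathcal A$, rotating only to the left. By the preceding paragraph, the resulting diagram lies in $\mathcal L$, and $r$ sends its distinguished triangles to left triangles. Applying $r$ therefore gives the corresponding one-sided axiom.

*Right triangles and the adjunction.* Dually, homotopy cokernels give a partially defined left adjoint $\ell$ to the inclusion. We have $\Sigma X=\ell(X[1])$, and the right triangles are obtained by applying $\ell$. The adjunction is
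$$
[\Sigma X,W]^0\cong[X[1],W]^0\cong[X,W[-1]]^0\cong[X,\Omega W]^0.
$$

*Compatibility.* Take distinguished triangles $X\to Y\to V\to X[1]$ and $W[-1]\to L\to Z\to W$ with $X,Y,Z,W\in\mathcal A$. Consider ladders
$$
\begin{array}{ccccccc}
X&\to&Y&\to&\ell V&\to&\Sigma X\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\Omega W&\to&rL&\to&Z&\to&W
\end{array}
$$
whose outer vertical arrows are adjoint to each other. The two axioms say that if one inner vertical arrow is given and makes its outer square commute, then the other can be chosen to make the whole ladder commute.

Under the adjunctions for $r$ and $\ell$, the vertical arrows correspond to morphisms $x\colon X\to W[-1]$, $Y\to L$, $V\to Z$ and $x[1]$ of $\mathcal K$. Each square commutes exactly when the corresponding square in $\mathcal K$ does. Both axioms thus follow from completion of morphisms of triangles in $\mathcal K$. ∎
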